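\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Griffiths' conjecture in cohomology]{Rigid characteristic forms and the failure of Griffiths' conjecture in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
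Given any Griffiths positive curvature tensor, we construct a Griffiths semipositive vector bundle over a projective manifold which is rigid at a point. There, along a suitable tangent subspace, every semipositive metric has the given curvature, and every weakly positive representative of a characteristic class equals the Chern--Weil form.

As an application, we show that Griffiths' conjecture on positive characteristic forms cannot be repaired by changing the metric, or even the representative. For almost all partitions there is a Griffiths semipositive bundle whose Schur class contains no smooth weakly positive form. We also construct a Griffiths positive bundle of rank two whose second Chern class contains no Hermitian positive current.
\end{abstract}

\maketitle

\section*{Introduction}
Let $E$ be a holomorphic vector bundle of rank $r$ over a projective manifold $X$, and let $P$ be a real homogeneous polynomial of degree $k$ in $c_1,\dots,c_r$, where $c_j$ has degree $j$. We write $P(E)\in H^{2k}(X,\mathbb{R})$ for the corresponding characteristic class and $P(E,h)$ for its Chern--Weil representative with respect to a Hermitian metric $h$. The main examples are the \emph{Schur polynomials}
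\[
S_\sigma=\det(c_{\sigma_i+j-i})_{1\le i,j\le k},
\]
where $\sigma=(\sigma_1\ge\dots\ge\sigma_k\ge0)$ is a partition of $k$ with $\sigma_1\le r$. If $E$ is ample, then $S_\sigma(E)$ has positive degree on every $k$-dimensional subvariety \cite{FL83}. If $E$ is nef, these degrees are non-negative \cite{DPS94}.

One would like such inequalities to come from positive differential forms. A real $(k,k)$-form is \emph{weakly positive} if it is non-negative on every complex $k$-plane. It is \emph{Hermitian positive} if at each point it is a sum of terms $i^{k^2}u\wedge\bar u$ with $u$ of type $(k,0)$, and \emph{strongly positive} if the $u$'s can be chosen decomposable. Each condition implies the preceding one. The following is Griffiths' conjecture in the version studied in \cite{Fag22}.

\begin{conjecture}[\cite{Gri69}]
If $(E,h)$ is Griffiths semipositive, then all the forms $S_\sigma(E,h)$ are weakly positive.
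\end{conjecture}

The original version assumes Griffiths positivity and predicts Hermitian positivity, see \cite{Fag20,Du26}. Weak positivity has been established:
\begin{itemize}
\item for $c_2$ in \cite{Gri69,Fag20}, and for $c_3$ in \cite{Wan26};
\item for the signed Segre forms in \cite{Gul12};
\item for cones of push-forwards from flag bundles in \cite{DF20,Fag22};
\item for all Schur forms of Nakano or dual Nakano semipositive metrics in \cite{Li21,Fin20}, where Hermitian positivity holds as well.
\end{itemize}
However, Du \cite{Du26} has recently disproved the conjecture. He found a Griffiths positive metric on $\mathcal{O}_{\PP^9}(1)^{\oplus 9}$ whose top Chern form is negative on an open set.

\medskip
Du's bundle also carries the Fubini--Study metric, whose Schur forms are all positive. Thus his example shows only that a particular metric may be a bad choice, and leaves the underlying question open: \emph{does the class $S_\sigma(E)$ contain a positive form?} For ample or Griffiths positive bundles an affirmative answer was conjectured by Xiao \cite[Conjecture~1.4]{Xia20}, who proved it for $k=\dim X-1$.

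Our first result says that the conjecture displayed above fails already in cohomology.

\begin{introtheorem}\label{A}
Let $\sigma$ be a partition with $\sigma_1-\sigma_2\ge9$, and let $r\ge\sigma_1$. There is a Griffiths semipositive bundle $E$ of rank $r$ over a projective manifold, Griffiths positive on a dense Zariski open set, such that the class $S_\sigma(E)$ contains no smooth closed weakly positive form.

In particular, there is no Hermitian metric $h'$ on $E$ for which $S_\sigma(E,h')$ is weakly positive.
\end{introtheorem}

This covers $c_k$ for all $k\ge9$, and a proportion of the partitions of $k$ which tends to $1$ as $k\to\infty$.

Theorem~\ref{A} is a consequence of the main result of the paper, according to which any positive curvature tensor can be forced by the holomorphic structure of a bundle.

\begin{introtheorem}\label{B}
Let $(E_0,h_0)$ be a Hermitian holomorphic bundle of rank $r$ over a complex $n$-manifold, Griffiths positive at a point $x_0$. There are a projective manifold $X$, a Griffiths semipositive bundle $(E,h)\to X$ of rank $r$ which is Griffiths positive on a dense Zariski open set, a point $x\in X$ and an $n$-dimensional subspace $T\subset T_{X,x}$ with the following properties.
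\begin{enumerate}[(i)]
\item The tensor $\Theta(E,h)_x|_T$ is isomorphic to $\Theta(E_0,h_0)_{x_0}$.
\item If $P$ has degree $1\le k\le n$ and $\eta$ is a smooth closed weakly positive form in the class $P(E)$, then $\eta_x|_T=P(E,h)_x|_T$.
\item If $h'$ is a smooth Griffiths semipositive metric on $E$, then $h'_x$ is a multiple of $h_x$ and $\Theta(E,h')_x|_T=\Theta(E,h)_x|_T$.
\end{enumerate}
\end{introtheorem}

It follows that, for semipositive bundles, \emph{the pointwise and the cohomological versions of Griffiths' problem are equivalent}. This holds for each polynomial, each rank and each of the three notions of positivity (Corollary~\ref{equiv}). Du's theorem is used only to supply a pointwise counterexample, and any other one could take its place.

The proof rests on two observations. First, a weakly positive form is determined by its class on a flat Grassmann bundle with dense unitary monodromy. Second, after adding tangent directions, any positive curvature tensor comes from a Grassmannian on an open set of planes, and a form is determined by its values on finitely many of these planes. We attach a flat Grassmann bundle along each of them. The main technical step, Proposition~\ref{interp}, carries out all the attachments inside one projective manifold without losing semipositivity.

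Flat unitary bundles as a source of boundary classes go back to Mumford, see \cite{Har70}. For classes with a unique positive representative see \cite[Example~1.7]{DPS94} and \cite{SSV23}, and for foliations defined by semipositive classes see \cite{Koi21}. Correcting an extended metric by squares of defining equations is a classical device; for vector bundles over Stein manifolds compare \cite{DNWZ23}.

\medskip
The last section concerns the original version of the conjecture. Here we obtain a strictly positive counterexample in the smallest possible rank, and it excludes currents too.

\begin{introtheorem}\label{C}
There is a Griffiths positive bundle $E$ of rank two over a projective fivefold such that $c_2(E)$ contains no closed Hermitian positive current. In particular, $c_2(E)$ is not a limit of classes of effective real cycles.
\end{introtheorem}

The forms $c_2(E,h)$ of the Griffiths positive metrics on this bundle are nevertheless weakly positive, by \cite{Gri69}.

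One case is not settled here. The bundles in Theorem~\ref{A} are not ample, and Theorem~\ref{C} concerns Hermitian positivity. We do not know whether the Schur classes of an everywhere Griffiths positive bundle always contain \emph{weakly} positive forms.

\subsubsection*{Notation}
Manifolds are connected, and metrics and forms are smooth. The Chern curvature of $(E,h)$ is $\Theta(E,h)$. The Levi form of a function $\varphi$ is denoted by $\Lev\varphi$. We identify a Hermitian form with the associated quadratic function.

\section{Positive forms and plurisubharmonic metrics}

\subsection{Positive forms}
A $(k,k)$-covector $\eta$ on $\C^m$ defines a sesquilinear form $\eta[\alpha,\beta]=i^{-k^2}\eta(\alpha,\bar\beta)$ on $\Lambda^k\C^m$. Weak positivity means that $\eta[\alpha,\alpha]\ge0$ for all decomposable $\alpha$.

\begin{lemma}\label{polar}
Let $Q$ be a sesquilinear form on $\Lambda^k\C^m$. If $Q(\alpha,\alpha)=0$ for all the decomposable $\alpha$ whose planes lie in a non-empty open subset of the Grassmannian, then $Q=0$.
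\end{lemma}
\begin{proof}
The function $Q(a_1\wedge\dots\wedge a_k,\,b_1\wedge\dots\wedge b_k)$ is a polynomial in $a$ and $\bar b$. It vanishes on an open subset of $\{a=b\}$, hence identically.
\end{proof}

\begin{lemma}\label{null}
Let $\omega$ be a semipositive $(1,1)$-covector on $\C^{d+1}$ with kernel $\C\xi$, and let $\eta$ be a weakly positive $(k,k)$-covector, $1\le k\le d$. Then $\eta\wedge\omega^{d+1-k}\ge0$. If equality holds, the contractions of $\eta$ with $\xi$ and $\bar\xi$ vanish.
\end{lemma}
\begin{proof}
Complete $\xi$ to a basis by $\omega$-orthonormal vectors $e_1,\dots,e_d$. The form $\eta\wedge\omega^{d+1-k}$ is a positive volume form multiplied by
\[
\sum_{|I|=k-1}\eta[\xi\wedge e_I,\xi\wedge e_I]\ge0 .
\]
The basis is arbitrary, so equality forces $\eta[\xi\wedge\alpha,\xi\wedge\alpha]=0$ for all decomposable $\alpha\in\Lambda^{k-1}\C^{d+1}$.

Now fix a vector $e$. Weak positivity on $(e+\lambda\xi)\wedge\alpha$, for all $\lambda\in\C$, gives $\eta[\xi\wedge\alpha,e\wedge\alpha]=0$. By Lemma~\ref{polar}, $\eta[\xi\wedge\alpha,e\wedge\beta]=0$ for all $\alpha,\beta$. The vectors $e\wedge\beta$ span $\Lambda^k\C^{d+1}$ and $\eta$ is real, so the lemma follows.
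\end{proof}

\subsection{Plurisubharmonic metrics}
It is convenient to work with $F=E^\vee$ and to view the dual metric as a function $H$ on the total space of $F$. In a holomorphic trivialization write $H(x,v)=v^*\mathbf H(x)v$. For a tangent vector $(\xi,\dot v)$ at $(x,v)$, completing the square gives
\begin{equation}\label{levi}
\Lev H(\xi,\dot v)=\bigl|\dot v+\mathbf H^{-1}(\partial_\xi\mathbf H)v\bigr|_H^2-\bigl\langle\Theta(F,H)(\xi,\bar\xi)v,v\bigr\rangle_H .
\end{equation}
Hence $(E,h)$ is Griffiths semipositive if and only if $H$ is plurisubharmonic. In this case we call $(F,H)$ a \emph{psh bundle} and $H$ a \emph{psh metric}. Moreover, $(E,h)$ is Griffiths positive at $x$ if $\Lev H(\xi,\dot v)>0$ whenever $\xi\ne0$ and $v\ne0$.

We shall use the following fact several times. A holomorphic isometry between two Hermitian holomorphic bundles, defined over a dense Zariski open set, extends over the whole base. Indeed, it is locally bounded together with its inverse, and Riemann's extension theorem applies.

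\section{Rigid models}\label{models}
Throughout this section, $(F,H)$ is a psh bundle over a projective manifold $X$ and $E=F^\vee$. We denote by $\eta$ a closed weakly positive form in a class $P(E)$ of degree $k\ge1$, and by $H'$ any psh metric on $F$.

\subsection{Null foliations}
Let $Z$ be a projective manifold of dimension $d+1$ with a non-singular holomorphic foliation by curves. An object on $Z$ is \emph{basic} if it is locally pulled back from the local leaf spaces. Suppose that $Z$ carries a basic psh bundle $(F_Z,H_Z)$ and a basic $(1,1)$-form $\omega$ which is K\"ahler on the local leaf spaces.

\begin{definition}
A \emph{test map} is a morphism $u\colon Z^\circ\to X$, defined on a dense Zariski open subset of $Z$, together with a holomorphic isometry $u^*(F,H)\simeq(F_Z,H_Z)|_{Z^\circ}$.
\end{definition}

Given a test map, choose a projective manifold $Z'$ and a birational morphism $\mu\colon Z'\to Z$ which is an isomorphism over $Z^\circ$ and such that $u$ extends to $u'\colon Z'\to X$. The isometry extends to $u'^*F\simeq\mu^*F_Z$. Therefore
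\begin{equation}\label{exact}
u'^*\eta-\mu^*P(F_Z^\vee,H_Z^\vee)\quad\text{is exact on } Z'.
\end{equation}

\begin{proposition}\label{basic}
Let $u$ be a test map and suppose that $k\le d$. Then $u^*\eta$ and $u^*H'$ are basic on $Z^\circ$.
\end{proposition}
\begin{proof}
A basic form of degree $2d+2$ is zero. Thus \eqref{exact} gives
\[
\int_{Z'}u'^*\eta\wedge\mu^*\omega^{d+1-k}=0 .
\]
By Lemma~\ref{null}, $u^*\eta$ has zero contraction with the vectors tangent to the leaves. Since it is closed, it is basic.

For the metric, let $\varphi$ be the trace of $u'^*H'$ with respect to $u'^*H$, a smooth function on $Z'$. Locally on $Z^\circ$ we have $\varphi=\sum_aH'(e_a)$, where $(e_a)$ is an $H_Z$-unitary frame pulled back from the leaf space. The $e_a$'s are holomorphic along the leaves, so each $H'(e_a)$ is subharmonic along the leaves. By Stokes' theorem,
\[
\int_{Z'}i\partial\bar\partial\varphi\wedge\mu^*\omega^d=0,
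\]
and so each $H'(e_a)$ is harmonic along the leaves. Both terms on the right of \eqref{levi} are non-negative for $H'$. Hence the $e_a$'s are parallel along the leaves for the Chern connection of $H'$, and the matrix of $H'$ in this frame is constant along the leaves.
\end{proof}

\begin{example}[Cylinders]\label{cyl}
Let $Z=\PP^n\times\PP^1$, with $n\ge k$, where $F_Z$, $H_Z$ and $\omega$ are pulled back from $\PP^n$. If $u$ is a test map defined on $\C^n\times\C$, then the restrictions of $u^*\eta$ and $u^*H'$ to $\C^n\times\{t\}$ do not depend on $t$.
\end{example}

\subsection{Flat Grassmann bundles}\label{flat}
Let $V$ be a Hermitian vector space and $\GG$ the Grassmannian of $r$-planes in $V$. The group $U(V)$ has a dense finitely generated subgroup, and the fundamental group of a curve of genus $g$ surjects onto the free group on $g$ generators. So there are a smooth projective curve $B$ and a representation $\pi_1(B)\to U(V)$ with dense image. Let $\mathcal V\to B$ be the associated flat unitary bundle, and let
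\[
W=(\widetilde B\times\GG)/\pi_1(B)
\]
be its Grassmann bundle of $r$-planes. This is a projective manifold, foliated by the images of the curves $\widetilde B\times\{\mathrm{pt}\}$. The tautological subbundle $F_W$, with the induced metric $H_W$, is a basic psh bundle. An invariant K\"ahler form on $\GG$ provides $\omega$.

\begin{proposition}\label{rigid}
Let $u\colon W^\circ\to X$ be a test map and suppose that $k\le\dim\GG$. Then $u^*\eta=P(F_W^\vee,H_W^\vee)$ on $W^\circ$, and $u^*H'$ is a constant multiple of $H_W$.
\end{proposition}
\begin{proof}
Let $\Omega\subset\widetilde B\times\GG$ be the preimage of $W^\circ$. The points $p\in\GG$ such that $\widetilde B\times\{p\}$ misses $\Omega$ form a proper closed subset, invariant under a dense subgroup of $U(V)$. This subset is therefore empty. Hence every curve $\widetilde B\times\{p\}$ meets $\Omega$ in the complement of a discrete set, which is connected.

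By Proposition~\ref{basic}, the lifts of $u^*\eta-P(F_W^\vee,H_W^\vee)$ and $u^*H'$ to $\Omega$ come from a smooth form $\delta$ on $\GG$ and a smooth metric on its tautological bundle. Both are invariant under the monodromy, hence under $U(V)$. The isotropy group acts irreducibly on the tautological fiber, which gives the statement on $H'$.

The Hodge dual $*\delta$ is also invariant, and invariant forms on $\GG$ are closed. Thus $\delta$ and $*\delta$ define closed forms on $W$, and $\mu^*\delta$ is exact by \eqref{exact}. If $\omega_B$ is an area form on $B$, we get
\[
0=\int_W\delta\wedge*\delta\wedge\omega_B=\Bigl(\int_B\omega_B\Bigr)\|\delta\|^2_{L^2(\GG)} .
\]
So $\delta=0$.
\end{proof}

\section{Interpolation of plurisubharmonic metrics}
Let $U\subset\C^L$ be a closed algebraic submanifold, with the induced Hermitian metric, and set $\langle x\rangle=1+|x|$. A smooth function $e$ is \emph{moderate} if $|e|$, $|de|$ and $|\partial\bar\partial e|$ are bounded by $C\langle x\rangle^C$ for some $C$. Moderate functions form an algebra which is stable under conjugation and contains the regular functions.

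Given a finite family $f=(f_a)$ of regular functions, we say that a Hermitian form on the trivial bundle $U\times\C^r$ is \emph{of second order in $f$} if the entries of its matrix are finite sums of terms
\[
e\,f_af_b,\qquad e\,f_a\bar f_b,\qquad e\,\bar f_a\bar f_b\qquad(e\text{ moderate}).
\]
A psh metric on $U\times\C^r$ is \emph{of projective origin} if it is the pull-back of a psh bundle over a projective manifold, through a morphism and an algebraic trivialization.

\begin{proposition}\label{interp}
Let $H_0,\dots,H_N$ be psh metrics of projective origin on $U\times\C^r$. Suppose that the matrix of $H_0$ is moderate and that $H_0(v)\ge|v|^2$. For $1\le i\le N$, suppose that $H_i-H_0$ is of second order in a family $(f_{ia})_a$ with common zero set $D_i\subsetneq U$.

Then there are a projective manifold $X$ containing $U\times\C^N$ as a Zariski open set, and a psh bundle $(F,H)$ on $X$ with a holomorphic trivialization over $U\times\C^N$, such that
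\[
H=H_0\ \text{ over } U\times\{0\}\text{ and over } D_i\times\C\mathbf e_i,\qquad H=H_i\ \text{ over } U\times\{\mathbf e_i\}.
\]
Here $\mathbf e_1,\dots,\mathbf e_N$ is the standard basis of $\C^N$. Moreover, $F^\vee$ is Griffiths positive at all the other points of $U\times\C^N$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{interp}, 1\textsuperscript{st} part]
We first construct $H$ over $U\times\C^N$. From now on $x$ denotes a point of $U\times\C^N\subset\C^{L+N}$, and $t$ its component in $\C^N$.

Choose smooth functions $\chi_i\colon\C^N\to[0,1]$ equal to $1$ for $|t-\mathbf e_i|\le1/8$ and to $0$ for $|t-\mathbf e_i|\ge1/4$. Set $\chi_0=1-\sum_{i\ge1}\chi_i$. Let $f$ be the family formed by the functions
\[
t_it_j\quad(i\ne j),\qquad t_i(t_i-1)f_{ia}.
\]
Its zero set is exactly the union of the loci in the statement. For integers $d$ and $M$ to be chosen, put
\[
R(x,v)=M\sum_{|\alpha|\le d}|x^\alpha|^2|f(x)|^2|v|^2,\qquad H=\sum_{j=0}^N\chi_j(t)H_j+R .
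\]
Since $H_i=H_0$ over $D_i$, the metric $H$ has the required restrictions.

Fix a point $(x,v)$ and a tangent vector $(\xi,\dot v)$, and set
\[
y=f\otimes v,\qquad\dot y=df(\xi)\otimes v+f\otimes\dot v,\qquad\Lambda=|\dot y|+|y||\xi| .
\]
We claim that, for $d\ge2$ and some $c_d>0$,
\begin{equation}\label{penalty}
\Lev R(\xi,\dot v)\ge Mc_d\langle x\rangle^{2d-4}\Lambda^2 .
\end{equation}
Write $\Lev R=M\mathcal{D}^2$, so that $\mathcal{D}^2$ is the sum of the squared norms of the derivatives $(x^\alpha y)^{\boldsymbol\cdot}$ along $(\xi,\dot v)$. For $|\beta|\le d-1$ we have
\[
\xi_jx^\beta y=(x_jx^\beta y)^{\boldsymbol\cdot}-x_j(x^\beta y)^{\boldsymbol\cdot},\qquad
x^\beta\dot y=(x^\beta y)^{\boldsymbol\cdot}-d(x^\beta)(\xi)\,y .
\]
The first identity bounds $\langle x\rangle^{d-2}|y||\xi|$ by a multiple of $\mathcal{D}$. The second then does the same for $\langle x\rangle^{d-1}|\dot y|$. This proves \eqref{penalty}.

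Consider the disjoint compact shells $\Sigma_i=\{1/10\le|t-\mathbf e_i|\le1/3\}$. Outside them $\sum_j\chi_jH_j$ is locally one of the $H_j$'s, so that $\Lev H\ge\Lev R$.

Now let $t\in\Sigma_i$. The polynomials $t_i(t_i-1)$ and $t_it_j$, $j\ne i$, have no common zero on $\Sigma_i$. Call them $\theta_\nu$. In the identity
\[
f_{ia}=\sum_\nu\frac{\bar\theta_\nu}{|\theta|^2}\,(\theta_\nu f_{ia})
\]
each $\theta_\nu f_{ia}$ is a regular multiple of a member of $f$. It follows that both $H_i-H_0$ and $\Delta=\chi_i(H_i-H_0)$ are of second order in $f$ over $U\times\Sigma_i$. There we have $H=H_0+\Delta+R$.

Write $\lesssim$ for an inequality up to a factor $C\langle x\rangle^C$, with $C$ independent of $d$ and $M$. Let $\ell^2=\Lev H_0(\xi,\dot v)$. Formula~\eqref{levi} and the hypotheses on $H_0$ give
\begin{equation}\label{vdot}
|\dot v|\lesssim\ell+|\xi||v|,\qquad\text{hence}\qquad|f||\dot v|\lesssim\ell+\Lambda .
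\end{equation}

The function $\Delta$ is a sum of terms of type $e\,y_a\bar y_b$, of type $e\,g\,\bar v_b$ with $g=f_cy_a$, and of conjugates of the latter. The Levi form of a term of the first type is $\lesssim\Lambda^2$. For the second type, put $\kappa=|g||\xi|+|\dot g|$. The Levi form is then
\[
\lesssim\kappa\,(|\xi||v|+|\dot v|)\lesssim\kappa\,|\xi||v|+\kappa\,\ell .
\]
We have $|\dot g|\le|df(\xi)||y|+|f||\dot y|$, and we estimate $\kappa$ in two ways. Since $|df(\xi)|\lesssim|\xi|$ and $|f|\lesssim1$, we get $\kappa\lesssim\Lambda$. Since $|df(\xi)||v|\le|\dot y|+|f||\dot v|$, we also get from \eqref{vdot}
\[
\kappa\le|f|\,(2\Lambda+|f||\dot v|)\lesssim|f|\,(\Lambda+\ell).
\]
Thus $\kappa\ell\lesssim\Lambda\ell$ and $\kappa|\xi||v|\lesssim\Lambda(\Lambda+\ell)$. Summing over all the terms,
\[
|\Lev\Delta|\le\ell^2+C\langle x\rangle^C\Lambda^2 .
\]

Choose first $d$ and then $M$ large. By \eqref{penalty}, we obtain everywhere
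\[
\Lev H\ge\Lambda^2\ge|f|^2|v|^2|\xi|^2 .
\]
So $H$ is psh, and its dual is Griffiths positive where $f\ne0$. As $|H_i-H_0|\lesssim|y|^2$ over $U\times\Sigma_i$, we can also arrange that
\begin{equation}\label{compare}
|H_i-H_0|\le R\quad\text{over } U\times\Sigma_i .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{interp}, 2\textsuperscript{nd} part]
It remains to compactify. Cover $\PP^N$ by the open sets
\[
\Omega_{\{0\}}=\PP^N\setminus\bigcup_i\{|t-\mathbf e_i|\le1/4\},\quad
\Omega_{\{i\}}=\{|t-\mathbf e_i|<1/8\},\quad
\Omega_{\{0,i\}}=\operatorname{int}\Sigma_i .
\]
For $t\in\Omega_J\cap\C^N$ we have
\begin{equation}\label{lattice}
H=\sum_{j\in J}\chi_jH_j+R\ \ge\ \frac12\Bigl(\sum_{j\in J}H_j+R\Bigr).
\end{equation}
For $J=\{0,i\}$ the inequality follows from \eqref{compare}.

Let $F_j\to X_j$ be a psh bundle from which $H_j$ is pulled back. On $\prod_jX_j\times\PP^N$ consider the bundles $\mathcal F_J=\bigoplus_{j\in J}F_j\oplus\mathcal O^{\oplus N'}$, with their direct sum metrics. Here $N'$ is the number of components of $(x^\alpha y)_{|\alpha|\le d}$. The map
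\[
v\longmapsto\Bigl((v)_{j\in J},\ \bigl(\sqrt M\,x^\alpha y\bigr)_{|\alpha|\le d}\Bigr)
\]
embeds the trivial bundle over $U\times\C^N$ algebraically in the pull-back of $\mathcal F_J$. So it defines a morphism from $U\times\C^N$ to the Grassmann bundle of $r$-planes in $\mathcal F_J$. By Hironaka's theorem there is a smooth projective compactification $X$ of $U\times\C^N$ to which these finitely many morphisms extend. Let $F_J\to X$ be the pull-backs of the tautological bundles.

Give the summand $F_j$ of $\mathcal F_J$ the weight $\chi_j$, which is smooth on $\PP^N$. Over the preimage of $\Omega_J$ in $X$, the resulting Hermitian form restricts to a smooth extension of $H$ on $F_J$. This extension is positive definite by \eqref{lattice} and continuity.

On the overlaps, the identity of the trivial bundle is an isometry, so it extends to isomorphisms $F_J\simeq F_{J'}$. These satisfy the cocycle condition and glue the $F_J$'s to a holomorphic bundle $F$ with a smooth metric $H$. The curvature of $H$ is Griffiths seminegative on a dense set, hence everywhere.
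\end{proof}

\section{Pointwise rigidity of characteristic forms}
We now fix the data of Theorem~\ref{B}. In a normal frame at $x_0$, the dual of $h_0$ reads
\[
|v|^2+p(z\otimes v)+O(|z|^3),
\]
where $p$ is a Hermitian form on $\C^n\otimes\C^r$. This form determines the curvature at $x_0$, and it is positive on non-zero decomposable tensors.

\subsection{The initial metric}
Let $m=2n$. On $\C^m\otimes\C^r=(\C^n\otimes\C^r)^{\oplus2}$ let $q$ be the direct sum of $p$ and the standard Hermitian form. It is again positive on non-zero decomposable tensors.

\begin{lemma}\label{initial}
For $K$ large, the metric
\[
H_0(z,v)=|v|^2+q(z\otimes v)+K|z|^4|v|^2
\]
on $\C^m\times\C^r$ extends to a psh metric on $\mathcal O_{\PP^m}(-2)^{\oplus r}$.
\end{lemma}
\begin{proof}
The homogenization $|z_0|^4|v|^2+|z_0|^2q(z\otimes v)+K|z|^4|v|^2$ is a smooth metric on this bundle. So it suffices to check that
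\[
\Lev H_0=|\dot v|^2+q(\xi\otimes v+z\otimes\dot v)+K\bigl|(\xi\otimes z+z\otimes\xi)\otimes v+z\otimes z\otimes\dot v\bigr|^2
\]
is non-negative. There is $\epsilon>0$ with $q(a)\ge\epsilon|a|^2$ for decomposable $a$. Hence there is $C>0$ such that $q(a+b)\ge-C|b|^2$ for $a$ decomposable and $b$ arbitrary.

If $C|z|^2\le1$, take $a=\xi\otimes v$ and $b=z\otimes\dot v$. The first two terms then have a non-negative sum.

Otherwise write $\xi=\lambda z+\xi'$ with $\xi'\perp z$, and take $a=z\otimes(\dot v+\lambda v)$ and $b=\xi'\otimes v$. The second term is at least $-C|\xi'|^2|v|^2$ and the third is at least $2K|z|^2|\xi'|^2|v|^2$. Thus $K\ge C^2/2$ suffices.
\end{proof}

\begin{lemma}\label{planes}
There are $n$-dimensional subspaces $Y_1,\dots,Y_N\subset\C^m$ such that:
\begin{enumerate}[(a)]
\item $q$ is positive definite on each $Y_i\otimes\C^r$;
\item for $1\le k\le n$, a $(k,k)$-covector on $\C^m$ which restricts to zero on all the $Y_i$'s is zero.
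\end{enumerate}
\end{lemma}
\begin{proof}
The graphs $\{(Ay,y):y\in\C^n\}$ satisfy (a) for all small matrices $A$. Every $k$-plane close to one in $0\oplus\C^n$ lies in such a graph. By Lemma~\ref{polar}, the family of these graphs satisfies (b). Since the spaces of covectors are finite-dimensional, so does a finite subfamily.
\end{proof}

Let $\Pi_i$ be the $q$-orthogonal projection of $\C^m\otimes\C^r$ onto $Y_i\otimes\C^r$, and identify $(Y_i\otimes\C^r,q)$ isometrically with $\C^{nr}$. Set $V'=\C^{nr}\oplus(\C^m\otimes\C^m\otimes\C^r)$ and define polynomial maps
\[
\Psi_i\colon\C^m\to\Hom(\C^r,V'),\qquad\Psi_i(z)v=\bigl(\Pi_i(z\otimes v),\ \sqrt K\,z\otimes z\otimes v\bigr).
\]
Then
\begin{equation}\label{split}
H_0(z,v)=|v|^2+|\Psi_i(z)v|^2+q\bigl((1-\Pi_i)(z\otimes v)\bigr).
\end{equation}
The expression $(1-\Pi_i)(z\otimes v)$ is linear in $z$ and vanishes on $Y_i$. In particular, over $Y_i$ the metric $H_0$ is induced from a Grassmannian.

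On $Y_i$, the first component of $\Psi_i$ is linear and injective. So there is a linear map $\lambda_i\colon\Hom(\C^r,V')\to Y_i$ with
\begin{equation}\label{retract}
\lambda_i(\Psi_i(y))=y\qquad\text{for } y\in Y_i .
\end{equation}

\subsection{The metrics to be attached}
Take $V=\C^r\oplus V'$ in Section~\ref{flat}, and note that $\dim\GG\ge n$. Fix $b_0\in B$ and a flat unitary frame of $\mathcal V$ near $b_0$. On a small affine neighborhood $B^\circ$ of $b_0$ we can choose:
\begin{itemize}
\item a regular function $s$ whose only zero is a simple one at $b_0$;
\item an algebraic trivialization $g(b)\colon V\to\mathcal V_b$ which agrees with the flat frame up to $O(s^2)$.
\end{itemize}

The Hermitian form $|g(b)\,\cdot\,|^2-|\cdot|^2$ on $B^\circ\times V$ is of second order in $s$. Near $b_0$ this is Taylor's formula, and elsewhere we divide by $|s|^2$. The coefficients are moderate. Indeed, near a puncture with local coordinate $\zeta$ they are smooth functions divided by a power of $|\zeta|^2$. There $\langle b\rangle$ dominates $|\zeta|^{-1}$ and the induced metric dominates $|d\zeta|$, because some affine coordinate has a pole.

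Sending $(b,w)$ to the image under $g(b)$ of the graph of $w$ identifies $B^\circ\times\Hom(\C^r,V')$ with a Zariski open set $W^\circ\subset W$. Over it,
\[
H_W(b,w;v)=|g(b)(v,wv)|^2 .
\]

Consider the affine manifold
\[
U=\C^m\times\C\times\Hom(\C^r,V')\times B^\circ,
\]
with coordinates $(z,\tau,a,b)$. We pull $H_0$ back to $U$ and, for $1\le i\le N$, we set
\[
H_i(z,\tau,a,b;v)=H_W\bigl(b,\Psi_i(z)+\tau a;\,v\bigr).
\]
All these are psh metrics of projective origin. Let $(f_{ia})_a$ consist of $\tau$, $s$, the entries of the matrix $a$, and linear equations of $Y_i$. Its zero set is
\[
D_i=Y_i\times\{0\}\times\{0\}\times\{b_0\}.
\]

\begin{lemma}\label{second}
The form $H_i-H_0$ is of second order in $(f_{ia})_a$.
\end{lemma}
\begin{proof}
Put $\tilde v=(v,\Psi_i(z)v+\tau av)\in V$. By \eqref{split},
\begin{multline*}
H_i-H_0=\bigl(|g(b)\tilde v|^2-|\tilde v|^2\bigr)+2\operatorname{Re}\langle\tau av,\Psi_i(z)v\rangle+|\tau av|^2\\
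-q\bigl((1-\Pi_i)(z\otimes v)\bigr).
\end{multline*}
Each of the four terms has the required form.
\end{proof}

\begin{remark}
Without the factor $\tau$, the second term would only be of first order. This use of $\tau$ is a deformation to the normal cone, cf.\ \cite[Chapter~5]{Ful98}.
\end{remark}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{B}]
By Lemmas~\ref{initial} and~\ref{second}, Proposition~\ref{interp} applies. Let $(F,H)\to X$ be the resulting psh bundle and $(E,h)$ its dual. We write the points of $U\times\C^N\subset X$ as $(z,\tau,a,b;t)$. Embed $\C^m$ in $X$ by
\[
\iota(z)=(z,0,0,b_0;0),
\]
and set $x=\iota(0)$ and $T=d\iota_0(\C^n\oplus0)$. Since $\iota^*H=H_0$, property (i) holds.

Fix $i$ and consider the morphisms
\begin{align*}
u_1&\colon Y_i\times\C\to X,& u_1(y,t)&=(y,0,0,b_0;t\mathbf e_i),\\
u_2&\colon Y_i\times\C\to X,& u_2(y,\tau)&=(y,\tau,0,b_0;\mathbf e_i),\\
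u_3&\colon W^\circ\to X,& u_3(b,w)&=\bigl(\lambda_i(w),1,w-\Psi_i(\lambda_i(w)),b;\mathbf e_i\bigr).
\end{align*}
By Proposition~\ref{interp} and \eqref{split}, both $u_1^*H$ and $u_2^*H$ equal $H_0(y,v)$. This metric extends to the projective closure of $Y_i$ by Lemma~\ref{initial}. Thus $u_1$ and $u_2$ are test maps from cylinders. Likewise $u_3^*H=u_3^*H_i=H_W$, so $u_3$ is a test map from $W$.

These maps form a chain, by \eqref{retract}:
\[
\iota(y)=u_1(y,0),\qquad u_1(y,1)=u_2(y,0),\qquad u_2(y,1)=u_3(b_0,\Psi_i(y)).
\]
Let $\eta$ be as in (ii), and write $j_i(y)=(b_0,\Psi_i(y))$. Applying Example~\ref{cyl} twice and then Proposition~\ref{rigid}, we obtain
\[
(\iota^*\eta)|_{Y_i}=j_i^*u_3^*\eta=j_i^*P(F_W^\vee,H_W^\vee)=\bigl(\iota^*P(E,h)\bigr)\big|_{Y_i}.
\]
The last equality holds because $j_i^*H_W=H_0|_{Y_i}$. By Lemma~\ref{planes}(b), the forms $\iota^*\eta$ and $\iota^*P(E,h)$ agree at the origin. This proves (ii).

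Finally, let $H'$ be the dual of a metric $h'$ as in (iii). The same chain shows that $\iota^*H'$ is a constant multiple of $H_0$ over each $Y_i$. Hence $h'_x$ is a multiple of $h_x$, and the two curvatures agree on each $Y_i$. Lemma~\ref{planes}(b) with $k=1$, applied to the entries of their difference, proves (iii).
\end{proof}

\section{Applications}

\subsection{The pointwise and the cohomological problem}
\begin{corollary}\label{equiv}
Fix a rank $r$ and a homogeneous polynomial $P$ of degree $k\ge1$. Let ``positive'' mean weakly, Hermitian or strongly positive. The following are equivalent.
\begin{enumerate}[(a)]
\item The form $P(E,h)$ is positive for every Griffiths semipositive $(E,h)$ of rank $r$ over a complex manifold.
\item The class $P(E)$ contains a smooth closed positive form for every Griffiths semipositive $E$ of rank $r$ over a projective manifold.
\end{enumerate}
\end{corollary}
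\begin{proof}
Clearly (a) implies (b). Suppose that (a) fails at a point $x_0$ for $(E_0,h_0)$. The three positive cones are closed. So, after replacing $h_0$ near $x_0$ with $e^{-\varepsilon|z|^2}h_0$ for a small $\varepsilon>0$, we may assume that $h_0$ is Griffiths positive at $x_0$.

Let $E$ be given by Theorem~\ref{B}. A closed positive form $\eta$ in $P(E)$ is in particular weakly positive, so $\eta_x|_T$ is identified with $P(E_0,h_0)_{x_0}$. This is impossible, since positivity is preserved by restriction to a subspace.
\end{proof}

\begin{example}
Choi \cite{Cho75} found a positive linear map on $3\times3$ matrices which is not decomposable. In terms of curvature, this is a Griffiths semipositive tensor with $n=r=3$ outside the closed cone of sums of a Nakano and a dual Nakano semipositive tensor. Perturb it to a positive one and apply Theorem~\ref{B}(iii). We get a Griffiths semipositive bundle of rank three which has no metric whose curvature is everywhere such a sum.
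\end{example}

\subsection{Schur classes without positive representatives}
We use the following pointwise result.

\begin{theorem}[{\cite[Theorem~1.1]{Du26}}]\label{du}
The bundle $\mathcal O_{\PP^9}(1)^{\oplus9}$ has a smooth Griffiths positive metric whose ninth Chern form is negative on a non-empty open set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $k=|\sigma|$ and $\sigma^-=(\sigma_1-9,\sigma_2,\dots)$, which is a partition of $k-9$. Let $Q$ be the universal quotient bundle of rank $\sigma_1-9$ over a large Grassmannian, with its standard semipositive metric. If $\sigma=(9)$, take instead the zero bundle over a point.

By Giambelli's formula, $S_{\sigma^-}(Q)$ is a Schubert class, and it has degree $1$ on the dual Schubert variety. So its Chern--Weil form is positive on some tangent plane $T_1$ of dimension $k-9$. Let $G$ be the Hermitian bundle of Theorem~\ref{du}, and let $T_2$ be a tangent space of $\PP^9$ on which $c_9(G)<0$.

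On the product of the two bases take $E_0=Q\oplus G\oplus\mathcal O^{\oplus(r-\sigma_1)}$. The Whitney formula holds for the forms of an orthogonal direct sum. Therefore the addition formula for Schur functions \cite[I.5]{Mac95} gives the identity of forms
\[
S_\sigma(E_0)=\sum_{\alpha\subset\sigma}S_\alpha(Q)\wedge S_{\sigma/\alpha}(G).
\]
Only the terms with $|\alpha|=k-9$ contribute on $T_1\times T_2$, and $S_\alpha(Q)=0$ unless $\alpha_1\le\sigma_1-9$. These two conditions force $\alpha=\sigma^-$. The skew diagram $\sigma/\sigma^-$ is a row of nine boxes, so
\[
S_\sigma(E_0)|_{T_1\times T_2}=S_{\sigma^-}(Q)|_{T_1}\wedge c_9(G)|_{T_2}<0 .
\]
As in the proof of Corollary~\ref{equiv}, we make the metric Griffiths positive at this point and apply Theorem~\ref{B}.
\end{proof}

\begin{remark}
The map $\sigma\mapsto\sigma^-$ is a bijection from the partitions of $k$ covered by Theorem~\ref{A} onto all the partitions of $k-9$. By the Hardy--Ramanujan formula, their proportion among the partitions of $k$ tends to $1$.
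\end{remark}

\section{A Griffiths positive example of rank two}
A current of bidegree $(2,2)$ on a fivefold is \emph{Hermitian positive} if its product with every Hermitian positive $(3,3)$-form is a positive measure. Effective cycles of codimension two define such currents. To prove Theorem~\ref{C} it is therefore enough to find a closed Hermitian positive form $\Phi$ with
\[
\int c_2(E)\wedge\Phi<0 .
\]
Test forms of this kind distinguish nef from pseudoeffective classes in \cite{DELV11}. We find one on a flag bundle over a ball quotient, using the curvature formul{\ae} for homogeneous bundles, cf.\ \cite{GS69}.

\subsection{The universal bundles}
Equip $\C^4$ with a Hermitian form of signature $(3,1)$, and let $\Gamma\subset SU(3,1)$ be a torsion-free cocompact lattice \cite{Bor63}. Consider the flags $L\subset M\subset\C^4$, where $L$ is a negative line and $M$ is a hyperplane. Their quotient by $\Gamma$ is a $\PP^2$-bundle $Z$ over a compact quotient of the three-dimensional ball. So $Z$ is a projective fivefold. It carries the Hermitian holomorphic bundles $L$, $F=M/L$ and $N=\C^4/M$, where on $L$ we change the sign of the form.

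Take a local orthonormal frame with $e_0\in L$, $e_1,e_2\in M\cap L^\perp$ and $e_3\in M^\perp$. Write $de_j=\sum_le_l\varphi_{lj}$, so that $d\varphi=-\varphi\wedge\varphi$. The forms
\[
\alpha_a=\varphi_{a0},\qquad\beta_a=\varphi_{3a}\quad(a=1,2),\qquad\gamma=\varphi_{30}
\]
are a frame of $(1,0)$-forms. Moreover $\varphi_{0a}=\bar\alpha_a$, $\varphi_{a3}=-\bar\beta_a$ and $\varphi_{03}=\bar\gamma$. Define the global forms
\[
\omega_1=i\sum_a\alpha_a\wedge\bar\alpha_a,\quad\omega_2=i\sum_a\beta_a\wedge\bar\beta_a,\quad\omega_3=i\gamma\wedge\bar\gamma,\quad\psi=s\wedge\bar s,
\]
where $s=\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2$.

The diagonal blocks of $\varphi$ are the Chern connections of $L$, $F$ and $N$. The structure equation gives
\begin{gather*}
\ell:=i\Theta(L)=\omega_1+\omega_3,\qquad\nu:=i\Theta(N)=\omega_2-\omega_3,\\
\Theta(F)_{ab}=-\alpha_a\wedge\bar\alpha_b-\beta_b\wedge\bar\beta_a .
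\end{gather*}
In particular $F^\vee$ is Griffiths semipositive. From here on we omit the symbol $\wedge$. Expanding the determinant, we find
\[
\kappa:=4\pi^2c_2(F^\vee,h)=\det\bigl(i\Theta(F)\bigr)=\omega_1^2+\omega_1\omega_2+\omega_2^2-\psi .
\]
The following relations are immediate from the definitions:
\begin{equation}\label{relations}
\omega_1^3=\omega_2^3=\omega_3^2=0,\quad\omega_1\psi=\tfrac12\omega_1^2\omega_2,\quad\omega_2\psi=\tfrac12\omega_1\omega_2^2,\quad\psi^2=\omega_1^2\omega_2^2 .
\end{equation}

\subsection{The test form}
\begin{proposition}\label{testform}
The form $\Phi=\omega_1^2\omega_2+\psi\,\omega_3$ is closed and Hermitian positive, and $\int_Z\kappa\,\Phi<0$.
\end{proposition}
\begin{proof}
Products of Hermitian positive forms are Hermitian positive, so $\Phi$ is. The forms $\ell$, $\nu$ and $\kappa$ are closed, hence so is
\[
\varepsilon:=\ell^2+\ell\nu+\nu^2-\kappa=\psi+\omega_3(\omega_1-\omega_2).
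\]
By \eqref{relations},
\begin{align*}
\varepsilon\ell&=\tfrac12\omega_1^2\omega_2+\psi\omega_3+\omega_1^2\omega_3-\omega_1\omega_2\omega_3,\\
\ell^2\nu&=\omega_1^2\omega_2-\omega_1^2\omega_3+2\omega_1\omega_2\omega_3,\\
\ell^3&=3\omega_1^2\omega_3 .
\end{align*}
Thus $\Phi=\varepsilon\ell+\frac12\ell^2\nu-\frac16\ell^3$ is closed.

Finally, $\kappa\,\omega_1^2\omega_2=0$, because this form has top degree and does not involve $\gamma$. Using \eqref{relations} again,
\[
\kappa\,\Phi=(\omega_1\omega_2\psi-\psi^2)\,\omega_3=-\tfrac12\,\omega_1^2\omega_2^2\omega_3,
\]
which is a negative volume form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $A$ be an ample line bundle on $Z$ and set $a=c_1(A)$. By Proposition~\ref{testform}, for a large integer $j$ we have
\[
I:=\int_Z\Bigl(c_2(F^\vee)+\frac{c_1(F^\vee)\,a}{j}+\frac{a^2}{j^2}\Bigr)\Phi<0 .
\]
The Bloch--Gieseker covering theorem \cite[Theorem~4.1.10]{Laz04} gives a finite surjective morphism $\pi\colon X\to Z$ from a projective manifold and a line bundle $A'$ with $A'^{\otimes j}\simeq\pi^*A$. Then $A'$ is ample, so it has a metric of positive curvature. Hence $E=\pi^*F^\vee\otimes A'$ is Griffiths positive.

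The form $\pi^*\Phi$ is closed and Hermitian positive, and
\[
\int_Xc_2(E)\,\pi^*\Phi=(\deg\pi)\,I<0 .
\]
So $c_2(E)$ contains no closed Hermitian positive current, and the same is true of every class sufficiently close to it.
\end{proof}

\end{document}
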